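\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand\R{{\mathbb R}}
\newcommand\Ks{\mathcal{K}_s}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\osc}{osc}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Monotonicity of the deficit for negative $p$]{Monotonicity of the deficit in the local $L^p$-Brunn--Minkowski inequality for negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang proved that the deficit in the local log-Brunn--Minkowski inequality is monotone under addition of segments, so that the inequality passes from a body $K$ to $K+Z$ for every zonoid $Z$. We extend this principle to the stronger local $L^p$-Brunn--Minkowski inequalities with $p<0$. For every origin-symmetric convex body $K$, the sum $K+Z$ satisfies the inequality with $p=-r\sigma(Z)/2$, in every dimension, where $r$ is the relative size of $Z$ and $\sigma(Z)$ is its non-squareness constant. For a single segment we find the sharp change of the exponent. We also show that a zonoid satisfies the local $L^p$ inequality as soon as its two-dimensional projections do.
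\end{abstract}

\maketitle

\section{Introduction}

The log-Brunn--Minkowski inequality states that
\[
\Vol(K^tL^{1-t})\ge \Vol(K)^t\Vol(L)^{1-t},\qquad t\in[0,1],
\]
for origin-symmetric convex bodies $K,L\subseteq\R^n$. Here $K^tL^{1-t}$ is the largest body whose support function is at most $h_K^th_L^{1-t}$. It was conjectured by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} and proved in the recent preprint \cite{OpenAI}. It is the case $p=0$ of the $L^p$-Brunn--Minkowski inequalities, which become stronger as $p$ decreases. No negative $p$ works for all bodies, but the local form of the inequality can hold with $p<0$ at a particular body. We study how the best such exponent behaves under Minkowski addition.

\medskip
\noindent\textbf{Equivalent formulations.}
Let $\Ks^n$ be the class of origin-symmetric convex bodies with nonempty interior, and let $D_s$ be the space of differences of their support functions. For $K\in\Ks^n$ and $f\in D_s$ put
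\begin{align*}
\Delta(K,f)&=\frac{V(K[n-1],f)^2}{\Vol(K)}-\frac{n-1}{n}V(K[n-2],f,f)-\frac1nV\Big(K[n-1],\frac{f^2}{h_K}\Big),\\
\Var(K,f)&=V\Big(K[n-1],\frac{f^2}{h_K}\Big)-\frac{V(K[n-1],f)^2}{\Vol(K)}
=\min_{c\in\R}\int\Big(\frac f{h_K}-c\Big)^2dV_K,
\end{align*}
where $dV_K=\frac1nh_K\,dS_K$ is the cone-volume measure. The local log-Brunn--Minkowski inequality (LLBM) is $\Delta(K,\cdot)\ge0$. The local $L^p$-Brunn--Minkowski inequality of \cite{KM}, with $p=-m$, is the nonnegativity on $D_s$ of
\[
Q_m(K,f):=n\Delta(K,f)-m\Var(K,f).
\]
We define
\[
\gap(K):=\sup\{m\in\R:\ Q_m(K,f)\ge0\text{ for all }f\in D_s\}.
\]
Thus LLBM says that $\gap(K)\ge0$, and $K$ satisfies the local $L^p$ inequality exactly when $p\ge-\gap(K)$. For $K$ of class $C^2_+$, the first nonzero even eigenvalue of the Hilbert--Brunn--Minkowski operator of \cite{KM} is $(n+\gap(K))/(n-1)$. Cubes have gap $0$ and ellipsoids have gap $n$, for $n\ge2$.

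\medskip
\noindent\textbf{Prior work.}
Van Handel \cite{vH} proved LLBM for zonoids. Wang \cite{Wang} showed that $\Delta$ is monotone under addition of a segment, once the test function is suitably normalized. He deduced that $\gap(K+Z)\ge0$ if $Z$ is a zonoid and all projections of $K$ have nonnegative gap. He also showed, assuming LLBM, that smooth bodies with $C^2$ support functions have only trivial $C^2$ equality cases. By \cite{OpenAI}, we now know that $\gap(K)\ge0$ for every $K\in\Ks^n$. Liu, Sun and Xiong \cite{LSX} extended the global inequality to centered bodies and found its equality cases.

Explicit positive lower bounds for the gap are known under two-sided curvature pinching \cite{Milman,IM}, and for some unconditional bodies such as $\ell_q$ balls \cite{KM,KLR}. In the first theorem below, the summand $K$ is arbitrary.

\medskip
\noindent\textbf{Main ideas of this paper.}
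As in \cite{Wang}, we differentiate the deficit along $K+tI$, where $I$ is an origin-symmetric segment. Suppose that $V(K[n-1],f)=0$, and write $z=f/h_K$ and $\zeta=h_I/h_K$. For a suitable number $c$, depending linearly on $f$, we show that
\begin{equation}\label{key}
\begin{split}
\frac d{dt}\Big|_{t=0^+}Q_m(K+tI,f+tch_I)
={}&\frac{(n-1)|I|}{n}\,Q_m(P_{I^\perp}K,f|_{I^\perp})\\
&+(1+m)\bigg(\int z^2\zeta\,dV_K-\kappa_m\frac{(\int z\zeta\,dV_K)^2}{\int\zeta\,dV_K}\bigg),
\end{split}
\end{equation}
where $\kappa_m=(1+m)(1+\frac m{n-1})$. The first term is a deficit in dimension $n-1$. For $m=0$ the second term is a variance, while for $m>0$ it can be negative. We therefore let $m$ depend on $t$ as well. One segment forces $m$ to decrease, at a rate that we determine. The variances coming from many segments together can make $m$ increase.

The size of this gain is measured by
\[
\sigma(Z):=\min\Big\{2-\frac{h_Z(u+v)+h_Z(u-v)}2:\ h_Z(u)=h_Z(v)=1\Big\}\in[0,1],\qquad Z\in\Ks^n.
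\]
We set $\sigma(Z)=0$ if $Z$ has empty interior. This constant quantifies uniform non-squareness in the sense of James \cite{James}. For $Z\in\Ks^n$ it vanishes exactly when some two-dimensional projection of $Z$ is a parallelogram. For ellipsoids of dimension at least two it equals $2-\sqrt2$.

\begin{theorem}\label{ThmA}
Let $K\in\Ks^n$, let $Z\subseteq\R^n$ be an origin-symmetric zonoid, and let $r,s\ge0$ satisfy $r(K+Z)\subseteq Z$ and $s(K+Z)\subseteq K$. Then
\begin{equation}\label{A1}
\gap(K+Z)\ge\tfrac12\,r\,\sigma(Z).
\end{equation}
More precisely, if $m\ge0$ and $\gap(P_EK)\ge m$ for every nonzero subspace $E\subseteq\R^n$, then
\begin{equation}\label{A2}
1+\gap(K+Z)\ge\Big(1-r\sigma(Z)-s^2\big(1-(1+m)^{-2}\big)\Big)^{-1/2}.
\end{equation}
\end{theorem}

The case $r=m=0$ of \eqref{A2} is \cite[Theorem 1.2]{Wang}. The proof of \eqref{A2} does not use \cite{OpenAI}. That result enters only to make the hypothesis automatic for $m=0$, which gives \eqref{A1}. Taking $Z$ to be an ellipsoid, we get a quantitative counterpart of Wang's theorem on equality cases. It allows flat boundary pieces and arbitrary test functions.

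\begin{corollary}\label{Cor}
Suppose that an ellipsoid $B\in\Ks^n$, $n\ge2$, is a Minkowski summand of $L\in\Ks^n$, and that $rL\subseteq B$ with $r>0$. Then
\[
\Delta(L,f)\ge\Big(1-\frac1{\sqrt2}\Big)\frac rn\Var(L,f)\qquad\text{for all }f\in D_s.
\]
In particular, $\Delta(L,f)=0$ only if $f$ is a multiple of $h_L$.
\end{corollary}

For one segment we obtain a sharp bound.

\begin{theorem}\label{ThmB}
Let $K\in\Ks^n$, $n\ge2$, let $I$ be an origin-symmetric segment, and let $s\ge0$ satisfy $s(K+I)\subseteq K$. If $\gap(K)$ and $\gap(P_{I^\perp}K)$ are both at least $m\ge0$, then
\[
\gap(K+I)\ge\frac{sm}{1+(1-s)m}.
\]
For every $n\ge2$, $m\in(0,1]$ and $s\in(0,1)$, equality holds for some $K$ and $I$.
\end{theorem}

When the whole body is a zonoid, the problem reduces to the plane with no loss in the exponent. Write $h_Z=\int_\Omega h_{I_\omega}\,d\rho(\omega)$, where $\rho$ is a finite measure and $(I_\omega)$ is a bounded measurable family of origin-symmetric segments. Let $\mathcal E$ be the set of two-dimensional subspaces that are orthogonal to $n-2$ of these segments with linearly independent directions.

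\begin{theorem}\label{ThmC}
For every zonoid $Z\in\Ks^n$, $n\ge2$,
\[
1+\gap(Z)\ \ge\ 1+\inf_{E\in\mathcal E}\gap(P_EZ)\ \ge\ \frac1{1-\sigma(Z)}.
\]
For every $n\ge2$ and $m\in(0,1]$, there is a zonotope with $\gap(Z)=\inf_{E\in\mathcal E}\gap(P_EZ)=m$.
\end{theorem}

Van Handel's theorem is the consequence $\gap(Z)\ge0$. Our proof combines his averaging over projections with Oppenheim's descent of eigenvalue bounds from links \cite{Opp}, applied to the smallest eigenvalue of a Markov operator on the segments.

It is natural to ask whether $\gap(K)\ge\inf_{\dim E=2}\gap(P_EK)$ for every $K\in\Ks^n$. This would extend \eqref{A1} to arbitrary summands $Z$, with $1$ in place of $\frac12$. We have neither proved nor disproved it. We show that the constant $\frac12$ cannot be replaced by a universal constant larger than $1$. We do not know whether $s^2$ can be replaced by $s$ in \eqref{A2}.

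\medskip
\noindent\textbf{Organization.}
Section \ref{sec2} collects the background. Theorems \ref{ThmA} and \ref{ThmB} are proved in Section \ref{sec3}, and Theorem \ref{ThmC} in Section \ref{sec4}. All claims of sharpness are verified in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{}
We refer to \cite[Chap.~5]{Schneider} for mixed volumes. They extend to $D_s$ by multilinearity, and one argument may be any continuous function $\phi$, through $V(C_1,\dots,C_{n-1},\phi)=\frac1n\int\phi\,dS_{C_1,\dots,C_{n-1}}$. In full,
\begin{equation}\label{Q}
Q_m(K,f)=(n+m)\frac{V(K[n-1],f)^2}{\Vol(K)}-(n-1)V(K[n-2],f,f)-(1+m)V\Big(K[n-1],\frac{f^2}{h_K}\Big).
\end{equation}
Expanding the squares gives
\begin{equation}\label{inv}
Q_m(K,f+ch_K)=Q_m(K,f),\qquad c\in\R.
\end{equation}
For fixed $f$, the quantity $Q_m(K,f)$ is nonincreasing in $m$ and continuous in $(m,K)\in\R\times\Ks^n$. The gap is invariant under invertible linear maps. In dimension one, $Q_m$ vanishes on $D_s$ by \eqref{inv}, so the gap is $+\infty$.

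Let $I$ be an origin-symmetric segment of length $|I|>0$. A mixed volume containing $I$ twice vanishes, and $S_{K[n-2],I}$ is supported in $I^\perp$. The projection formula \cite[Thm.~5.3.1]{Schneider} gives
\begin{equation}\label{proj}
\begin{split}
\frac{|I|}nQ_m(P_{I^\perp}K,f|_{I^\perp})={}&(n-1+m)\frac{V(K[n-2],I,f)^2}{V(K[n-1],I)}-(n-2)V(K[n-3],I,f,f)\\
&-(1+m)V\Big(K[n-2],I,\frac{f^2}{h_K}\Big),
\end{split}
\end{equation}
where the middle term is absent if $n=2$.

\subsection{}
We use two known inequalities.

\begin{fact}\label{Mink}
If $K\in\Ks^n$, $f\in D_s$ and $V(K[n-1],f)=0$, then $V(K[n-2],f,f)\le0$.
\end{fact}

Indeed, $V(K[n-1],f)^2\ge\Vol(K)V(K[n-2],f,f)$ for all $f\in D_s$. For smooth $f$ and $K$ of class $C^2_+$, this is Minkowski's quadratic inequality \cite[Sec.~7.2]{Schneider} for the support function $f+ch_K$ with $c$ large. The general case follows by approximation.

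\begin{fact}\label{LLBM}
Every $K\in\Ks^n$ has $\gap(K)\ge0$.
\end{fact}

This is the log-Brunn--Minkowski inequality \cite[Thm.~1.1]{OpenAI} in its equivalent local form \cite{KM,Putterman}. We need it only for \eqref{A1} and Corollary \ref{Cor}.

\subsection{}
Let $Z=I_1+\dots+I_N\in\Ks^n$ be a zonotope and put $p_i=h_{I_i}/h_Z$. Then $(p_i(u))_i$ is a probability vector for each $u\in S^{n-1}$. The identity $\frac12(|a+b|+|a-b|)=|a|+|b|-\min(|a|,|b|)$ shows that
\begin{equation}\label{overlap}
\sigma(Z)=\min_{u,v\in S^{n-1}}\sum_i\min\big(p_i(u),p_i(v)\big).
\end{equation}
Hence any two of these probability vectors are within $1-\sigma(Z)$ in total variation. Writing $\osc=\max-\min$, we obtain Dobrushin's contraction estimate \cite{Dob} in the form
\begin{equation}\label{osc}
\osc(Tc)\le(1-\sigma(Z))\osc(c),\qquad\text{where } Tc:=\sum_ic_ip_i,\quad c\in\R^N.
\end{equation}
We also note that $\sigma$ is continuous on $\Ks^n$ and invariant under dilations. It does not decrease under projections, since these restrict $h_Z$ to a subspace.

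\section{Adding a zonoid}\label{sec3}

\subsection{The monotonicity principle}
Let $K\in\Ks^n$, $n\ge2$, and let $Z=I_1+\dots+I_N$ be a sum of origin-symmetric segments. Put $K_t=K+tZ$. For given $t$ write $\zeta_i=h_{I_i}/h_{K_t}$ and $\zeta=\sum_i\zeta_i$. For $z\in C(S^{n-1})$ set
\[
W=\int z^2\,dV_{K_t},\qquad Y=\int z^2\zeta\,dV_{K_t},\qquad X=\sum_i\frac{(\int z\zeta_i\,dV_{K_t})^2}{\int\zeta_i\,dV_{K_t}}.
\]

\begin{proposition}\label{mono}
Let $t\mapsto m_t\ge0$ be $C^1$ on $[0,1]$. Assume that for every $t\in(0,1)$:
\begin{enumerate}[\rm(i)]
\item $\gap(P_{I_i^\perp}K_t)\ge m_t$ for all $i$;
\item $Y-\kappa_{m_t}X\ge\dfrac{\dot m_t}{1+m_t}W$ for all $z\in C(S^{n-1})$ with $\int z\,dV_{K_t}=0$.
\end{enumerate}
Then for each $f\in D_s$ there is a path $f_t\in f+\operatorname{span}(h_{I_1},\dots,h_{I_N})$ with $f_1=f$ such that $t\mapsto Q_{m_t}(K_t,f_t)$ is nondecreasing on $[0,1]$. In particular, $\gap(K)\ge m_0$ implies $\gap(K+Z)\ge m_1$.
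\end{proposition}

\begin{proof}
\textbf{Step 1}: We prove \eqref{key}. Consider one segment $I$, a fixed $m$, and $f\in D_s$ with $V(K[n-1],f)=0$. With $z=f/h_K$, define $U,a,b$ by
\[
U=V(K[n-1],I),\qquad Ua=V(K[n-1],zh_I),\qquad Ub=V(K[n-2],I,f).
\]
The first term of \eqref{Q} has derivative zero. Thus, for any $c$, the left side of \eqref{key} equals
\begin{align*}
&-(n-1)(n-2)V(K[n-3],I,f,f)-(n-1)(1+m)V\Big(K[n-2],I,\frac{f^2}{h_K}\Big)\\
&\quad+(1+m)V(K[n-1],z^2h_I)-2cU\big((n-1)b+(1+m)a\big).
\end{align*}
By \eqref{proj}, the first line is
\[
\frac{(n-1)|I|}nQ_m(P_{I^\perp}K,f|_{I^\perp})-(n-1)(n-1+m)Ub^2.
\]
Choose
\begin{equation}\label{c}
c=c_m(K,I,f):=\frac{n-1+m}{2(n-1)}\big((1+m)a-(n-1)b\big).
\end{equation}
The term containing $c$ then equals $(n-1)(n-1+m)Ub^2-(1+m)\kappa_mUa^2$. The terms in $b^2$ cancel, and \eqref{key} follows.

\textbf{Step 2}: Let $f_t$ solve
\[
\dot f_t=\sum_i\Big(\alpha_t+c_{m_t}(K_t,I_i,f_t-\alpha_th_{K_t})\Big)h_{I_i},\qquad
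\alpha_t=\frac{V(K_t[n-1],f_t)}{\Vol(K_t)},\qquad f_1=f.
\]
This is a linear differential equation in the finite-dimensional space spanned by $f$ and the $h_{I_i}$, with coefficients continuous on $[0,1]$. So it has a solution on all of $[0,1]$. The function $t\mapsto Q_{m_t}(K_t,f_t)$ is $C^1$, because $S_{K_t}$ is a polynomial in $t$ and $h_{K_t}\ge h_K>0$.

Fix $\tau\in(0,1)$. By \eqref{inv} we may replace $f_t$ with $\bar f_t=f_t-\alpha_\tau h_{K_t}$. This path satisfies $V(K_\tau[n-1],\bar f_\tau)=0$, and its velocity at $\tau$ is $\sum_ic_{m_\tau}(K_\tau,I_i,\bar f_\tau)h_{I_i}$. We sum \eqref{key} over the segments and use $\partial_mQ_m=-\Var$. With $z=\bar f_\tau/h_{K_\tau}$, this gives
\[
\frac d{dt}\Big|_{t=\tau}Q_{m_t}(K_t,f_t)=\frac{n-1}n\sum_i|I_i|\,Q_{m_\tau}(P_{I_i^\perp}K_\tau,\bar f_\tau|_{I_i^\perp})+(1+m_\tau)(Y-\kappa_{m_\tau}X)-\dot m_\tau W.
\]
The right side is nonnegative by (i) and (ii).
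\end{proof}

\subsection{One segment}
\begin{proof}[Proof of the inequality in Theorem \ref{ThmB}]
Let $K_t=K+tI$ and $\eta=h_I/h_K$. Define
\[
U=V(K[n-1],I)=\int\eta\,dV_K,\qquad w=\frac{\Vol(K)}U,\qquad \frac1\ell=\frac1U\int\eta^2\,dV_K,\qquad\theta=\frac m{1+m}.
\]
We apply Proposition \ref{mono} with $m_t$ given by
\[
\frac{m_t}{1+m_t}=\frac{\theta\ell}{\ell+t},\qquad\text{so that}\qquad m_0=m,\qquad \frac{\dot m_t}{1+m_t}=-\frac{m_t}{\ell+t}.
\]
Condition (i) holds since $P_{I^\perp}K_t=P_{I^\perp}K$ and $m_t\le m$.

To check (ii), note that $\int\zeta\,dV_{K_t}=U$ and $\Vol(K_t)=U(w+nt)$. The measure $S_{K_t}-S_K$ is supported where $h_I=0$. Jensen's inequality for the probability measure $\eta\,dV_K/U$ therefore gives
\[
\int\zeta^2\,dV_{K_t}=\int\frac\eta{1+t\eta}\,\eta\,dV_K\le\frac U{\ell+t}.
\]
Next, the inequality $Q_m(K,h_I)\ge0$ reads $w\le\ell\frac{n+m}{1+m}=\ell(n-(n-1)\theta)$. Hence
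\[
w+nt\le n(\ell+t)-(n-1)\theta\ell=(\ell+t)\frac{n+m_t}{1+m_t}.
\]
If $z$ has mean zero, we may subtract from $\zeta$ its mean before applying Cauchy--Schwarz. Thus
\[
X\le\frac WU\Big(\int\zeta^2\,dV_{K_t}-\frac{U^2}{\Vol(K_t)}\Big)\le W\Big(\frac1{\ell+t}-\frac1{w+nt}\Big)\le\frac{n-1}{n+m_t}\cdot\frac W{\ell+t}.
\]
Since $Y\ge X$ and $\kappa_{m_t}-1=m_t(n+m_t)/(n-1)$, we get $Y-\kappa_{m_t}X\ge-m_tW/(\ell+t)$. This is (ii).

We conclude that $\gap(K+I)\ge m_1$. Finally, $s(1+\eta)\le1$ and $1/\ell\le\max\eta$ imply $s\le\ell/(\ell+1)$. So $m_1/(1+m_1)\ge s\theta$, which is the asserted bound.
\end{proof}

\subsection{Induction on the dimension}
With many segments, the bound $Y\ge X$ improves as follows.

\begin{lemma}\label{gain}
For every $t\in[0,1]$ and $z\in C(S^{n-1})$,
\[
Y-X\ge\sigma(Z)\min_{c\in\R}\int(z-c)^2\zeta\,dV_{K_t}.
\]
\end{lemma}

\begin{proof}
We have $Y-X=\sum_i\min_c\int(z-c)^2\zeta_i\,dV_{K_t}\ge0$. We may therefore assume that $Z$ has nonempty interior and, after adding a constant to $z$, that $\int z\zeta\,dV_{K_t}=0$.

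Give $\R^N$ the inner product with weights $U_i=\int\zeta_i\,dV_{K_t}$, and regard $T$ from \eqref{osc} as a map into $L^2(\zeta\,dV_{K_t})$. Its adjoint is $(T^*z)_i=U_i^{-1}\int z\zeta_i\,dV_{K_t}$, so $X=\|T^*z\|^2$ and $Y=\|z\|^2$. Both $T$ and $T^*$ preserve constants, hence also orthogonality to constants, and $T^*$ does not increase oscillation. By \eqref{osc}, the eigenvalues of $T^*T$ on the orthogonal complement of the constants are at most $1-\sigma(Z)$. Thus $T$ and $T^*$ have squared norm at most $1-\sigma(Z)$ on these complements. This gives $X\le(1-\sigma(Z))Y$.
\end{proof}

\begin{lemma}\label{weights}
Let $\mu$ be a finite measure, let $0\le r\le\xi\le1$ with $r$ constant, and let $z\in L^2(\mu)$ have mean zero. Then for every $c\in\R$,
\[
\int(z-c)^2\xi\,d\mu-r\int z^2\xi\,d\mu\ge r(1-r)\int z^2\,d\mu.
\]
\end{lemma}

\begin{proof}
The expression $\xi\big((z-c)^2-rz^2\big)-r(1-r)z^2+2rcz$ is affine in $\xi$. It equals $rc^2$ at $\xi=r$ and $((1-r)z-c)^2$ at $\xi=1$. So it is nonnegative, and we integrate it.
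\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
We prove \eqref{A2} by induction on $n$. For $n=1$ the gap is infinite, so let $n\ge2$. We may take the largest admissible values
\[
r=\min\frac{h_Z}{h_{K+Z}},\qquad s=\min\frac{h_K}{h_{K+Z}},
\]
so that $s>0$ and $r+s\le1$. Then $s$ and $r\sigma(Z)$ depend continuously on $Z$. This includes the zonoids with empty interior, where $r=0$. By continuity of $Q$, we may assume that $Z=I_1+\dots+I_N$ is a zonotope.

Write $\sigma=\sigma(Z)$ and $\beta=1-(1+m)^{-2}$, and define
\[
r_t=\frac{tr}{1-r+tr},\qquad s_t=\frac s{s+t(1-s)},\qquad\beta_t=\sigma r_t+\beta s_t^2,\qquad 1+m_t=(1-\beta_t)^{-1/2}.
\]
From $\frac r{1-r}\le\frac{h_Z}{h_K}\le\frac{1-s}s$ we obtain
\begin{equation}\label{range}
r_t\le t\zeta=\frac{th_Z}{h_{K_t}}\le1-s_t.
\end{equation}
In particular $0\le\beta_t<r_t+s_t\le1$, so $m_t$ is well defined and nonnegative. Moreover $m_0=m\le\gap(K)$, and $1+m_1$ is the right side of \eqref{A2}. It remains to check the two conditions of Proposition \ref{mono}.

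By \eqref{range}, $r_tK_t\subseteq tZ$ and $s_tK_t\subseteq K$. These inclusions pass to projections. Hence (i) follows from the induction hypothesis applied to $P_{I_i^\perp}K$ and $tP_{I_i^\perp}Z$.

For (ii), observe that $\kappa_{m_t}\le(1+m_t)^2=(1-\beta_t)^{-1}$ and $\dot m_t/(1+m_t)=\frac12\dot\beta_t/(1-\beta_t)$. So it suffices to show that $(1-\beta_t)Y-X\ge\frac12\dot\beta_tW$ when $z$ has mean zero. We apply Lemma \ref{gain}, then Lemma \ref{weights} with $\xi=t\zeta$, together with the bound $tY\le(1-s_t)W$ from \eqref{range}:
\begin{align*}
t\big((1-\beta_t)Y-X\big)
&\ge\sigma\Big(\min_c\int(z-c)^2\,t\zeta\,dV_{K_t}-r_t\,tY\Big)-\beta s_t^2\,tY\\
&\ge\big(\sigma r_t(1-r_t)-\beta s_t^2(1-s_t)\big)W.
\end{align*}
On the other hand, $t\dot r_t=r_t(1-r_t)$ and $t\dot s_t=-s_t(1-s_t)$, so
\[
\tfrac12t\dot\beta_t=\tfrac12\sigma r_t(1-r_t)-\beta s_t^2(1-s_t).
\]
This proves (ii), and hence \eqref{A2}. By Fact \ref{LLBM} we can always take $m=0$. Then \eqref{A1} follows from $(1-x)^{-1/2}\ge1+x/2$.
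\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Write $L=L_0+B$ with $L_0$ compact, convex and origin-symmetric. Apply \eqref{A1} to $K=L_0+\varepsilon B$ and $Z=(1-\varepsilon)B$, with $(1-\varepsilon)r$ in place of $r$, and let $\varepsilon\to0$. Since $\sigma(B)=2-\sqrt2$, this gives the inequality. The last assertion follows because $S_L\ge S_B$ has full support.
\end{proof}

\section{Reduction to the plane for zonoids}\label{sec4}

\subsection{}
Let $Z\in\Ks^n$, $n\ge2$, with $h_Z=\int h_{I_\omega}\,d\rho(\omega)$. Segments of length zero contribute to none of the quantities below, and we discard them whenever they occur. For bounded measurable $c:\Omega\to\R$ put
\[
g_c=\int c(\omega)h_{I_\omega}\,d\rho(\omega)\in D_s,\qquad U(\omega)=V(Z[n-1],I_\omega),\qquad Mc(\omega)=\frac{V(Z[n-2],I_\omega,g_c)}{U(\omega)}.
\]
The kernel $V(Z[n-2],I_\omega,I_{\omega'})$ is symmetric and nonnegative, and $M1=1$. So $M$ extends to a self-adjoint contraction of $L^2(U\,d\rho)$. In this space,
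\begin{equation}\label{forms}
\la c,1\ra=V(Z[n-1],g_c),\qquad\la c,Mc\ra=V(Z[n-2],g_c,g_c).
\end{equation}
If $n=2$, let $\nu_\omega$ be a unit normal to $I_\omega$. Then $V(I_\omega,\phi)=U(\omega)\phi(\nu_\omega)/h_Z(\nu_\omega)$ for even continuous $\phi$, whence
\begin{equation}\label{plane}
Mc(\omega)=\frac{g_c(\nu_\omega)}{h_Z(\nu_\omega)},\qquad V\Big(Z,\frac{g_c^2}{h_Z}\Big)=\|Mc\|^2\qquad(n=2).
\end{equation}

The induction step in the next lemma is the argument of \cite{Opp}, written for mixed volumes.

\begin{lemma}\label{descent}
Let $m\ge0$. If $\gap(P_EZ)\ge m$ for all $E\in\mathcal E$, then $M\ge-\frac1{n-1+m}$.
\end{lemma}

\begin{proof}
Let $n=2$. For bounded $c\perp1$, equations \eqref{forms} and \eqref{plane} give
\[
0\le Q_m(Z,g_c)=-\la c,Mc\ra-(1+m)\|Mc\|^2.
\]
By density and the spectral theorem, the spectrum of $M$ on $1^\perp$ lies in $[-\frac1{1+m},0]$.

Now let $n\ge3$, assume the lemma in dimension $n-1$, and put $k=n-2+m$. Fix $\omega$. The zonoid $P_{I_\omega^\perp}Z$ is generated by the projected segments, and its planes belong to $\mathcal E$. By the induction hypothesis and the projection formula,
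\[
kV(Z[n-3],I_\omega,g_c,g_c)+U(\omega)M(c^2)(\omega)\ge0
\]
for all bounded $c$. Subtract the number $Mc(\omega)$ from $c$. As $g_1=h_Z$, the inequality becomes
\[
kV(Z[n-3],I_\omega,g_c,g_c)+U(\omega)M(c^2)(\omega)-(k+1)U(\omega)\big(Mc(\omega)\big)^2\ge0.
\]
Integration against $\rho$ gives $k\la c,Mc\ra+\|c\|^2-(k+1)\|Mc\|^2\ge0$, that is,
\[
(1-M)\big(1+(k+1)M\big)\ge0.
\]
Since the spectrum of $M$ lies in $[-1,1]$, it lies in $[-\frac1{k+1},1]$.
\end{proof}

\begin{lemma}\label{lift}
Let $m\ge0$. If $M\ge-\frac1{n-1+m}$ and $\gap(P_{I_\omega^\perp}Z)\ge m$ for all $\omega$, then $\gap(Z)\ge m$.
\end{lemma}

\begin{proof}
Let $f\in D_s$. By \eqref{inv} we may assume that $V(Z[n-1],f)=0$. Put
\[
d=-V(Z[n-2],f,f)\ge0,\qquad b(\omega)=\frac{V(Z[n-2],I_\omega,f)}{U(\omega)},
\]
and note that $|b|\le\max|f|/h_Z$. As in \cite{vH}, we integrate the nonnegative quantity \eqref{proj} over the segments. This gives
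\begin{equation}\label{avg}
(1+m)V\Big(Z[n-1],\frac{f^2}{h_Z}\Big)\le(n-2)d+(n-1+m)\|b\|^2.
\end{equation}
We have $V(Z[n-1],g_b)=\la b,1\ra=V(Z[n-1],f)=0$ and $V(Z[n-2],f,g_b)=\|b\|^2$. By Fact \ref{Mink}, the form $-V(Z[n-2],\cdot,\cdot)$ is positive semidefinite on the span of $f$ and $g_b$. Cauchy--Schwarz and \eqref{forms} yield
\[
\|b\|^4\le-d\,\la b,Mb\ra\le\frac{d\,\|b\|^2}{n-1+m}.
\]
So the right side of \eqref{avg} is at most $(n-1)d$, which means that $Q_m(Z,f)\ge0$.
\end{proof}

\subsection{}
In the plane the hypothesis on projections in Lemma \ref{lift} is automatic. The two lemmas then say that, for $m\ge0$,
\begin{equation}\label{iff}
\gap(Z)\ge m\quad\Longleftrightarrow\quad M\ge-\frac1{1+m}\qquad(n=2).
\end{equation}

\begin{proof}[Proof of the inequalities in Theorem \ref{ThmC}]
For a planar zonotope, \eqref{plane} reads $(Mc)_i=Tc(\nu_i)$. By \eqref{osc}, each eigenvalue of $M$ with a nonconstant eigenvector has modulus at most $1-\sigma$. So \eqref{iff} gives $1+\gap\ge1/(1-\sigma)$. This extends to planar zonoids by continuity. Since $\sigma(P_EZ)\ge\sigma(Z)$, the second inequality of the theorem follows.

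For the first, we show by induction on $n$ that $\gap(Z)\ge m$ whenever $m\ge0$ and $\gap(P_EZ)\ge m$ for all $E\in\mathcal E$. This is trivial for $n=2$. For $n\ge3$, the induction hypothesis gives $\gap(P_{I_\omega^\perp}Z)\ge m$ for all $\omega$. Lemmas \ref{descent} and \ref{lift} then give $\gap(Z)\ge m$.
\end{proof}

\section{Equality cases and sharpness}\label{sec5}

Let $C=[-1,1]^n$, let $J$ be the segment from $-(1,\dots,1)$ to $(1,\dots,1)$, and put $Z_t^n=C+tJ$ for $t>0$.

\begin{proposition}\label{example}
We have $\gap(Z_t^2)=\min(t,1/t)$ for all $t>0$. For all $n\ge2$ and $t\ge1$,
\[
\gap(Z_t^n)=\inf_{E\in\mathcal E}\gap(P_EZ_t^n)=\frac1t.
\]
\end{proposition}

\begin{proof}
For the hexagon $Z_t^2$, the pairwise mixed areas of the three generating segments are in the ratio $1:t:t$. Hence
\[
M=\begin{pmatrix}0&\frac1{1+t}&\frac t{1+t}\\[2pt] \frac1{1+t}&0&\frac t{1+t}\\[2pt] \frac12&\frac12&0\end{pmatrix},
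\]
with eigenvalues $1$, $-\frac1{1+t}$ and $-\frac t{1+t}$. The first claim follows from \eqref{iff}.

Let $t\ge1$. Projecting $Z_t^n$ along $n-2$ of its $n+1$ generating segments gives a linear image of $Z_1^2$ if $tJ$ is among them, and of $Z_t^2$ otherwise. So the infimum equals $1/t$, and $\gap(Z_t^n)\ge1/t$ by Section \ref{sec4}. For the reverse inequality we test with $f=h_J$. Since $h_J=h_C$ on the support of $S_C$,
\[
\Vol(Z_t^n)=2^n(1+nt),\qquad V(Z_t^n[n-1],J)=2^n,\qquad V\Big(Z_t^n[n-1],\frac{h_J^2}{h_{Z_t^n}}\Big)=\frac{2^n}{1+t}.
\]
Therefore
\[
2^{-n}Q_m(Z_t^n,h_J)=\frac{n+m}{1+nt}-\frac{1+m}{1+t}=\frac{(n-1)(1-mt)}{(1+nt)(1+t)},
\]
which is negative for $m>1/t$.
\end{proof}

Taking $t=1/m$ gives the last assertion of Theorem \ref{ThmC}.

For Theorem \ref{ThmB}, let $t=1/m$, $K=Z_t^n$ and $I=t'J$, where $t'>0$ is defined by $s=(1+t)/(1+t+t')$. Then $s(K+I)\subseteq K$, because $J\subseteq C$. We have $\gap(K)=m$. The projection $P_{I^\perp}K$ is a segment if $n=2$ and a linear image of $Z_1^{n-1}$ if $n\ge3$, so its gap is at least $1\ge m$. Finally,
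\[
\gap(K+I)=\frac1{t+t'}=\frac{sm}{1+(1-s)m}.
\]

It remains to examine the constant in \eqref{A1}. Let $n=2$, $r\in(0,1)$ and $0<\varepsilon<\frac13$, and take $K=(1-r)C$ and $Z=rZ_\varepsilon^2$. Then $K+Z=Z^2_{r\varepsilon}$ has gap $r\varepsilon$, and $r(K+Z)\subseteq Z$. We claim that $\sigma(Z)\ge\varepsilon(1-3\varepsilon)$.

The probability vectors in \eqref{overlap} satisfy $\varepsilon|p_1-p_2|\le p_3\le\varepsilon$, and so $p_1+p_2\ge1-\varepsilon>2\varepsilon$. If the sum in \eqref{overlap} is at most $\varepsilon$, then each of $p(u)$ and $p(v)$ has one of its first two entries at most $\varepsilon$. Both then have $|p_1-p_2|\ge1-3\varepsilon$, and hence $p_3\ge\varepsilon(1-3\varepsilon)$. This proves the claim, and therefore
\[
\gap(K+Z)\le\frac{r\sigma(Z)}{1-3\varepsilon}.
\]
Letting $\varepsilon\to0$ shows that the best universal constant in \eqref{A1} lies between $\frac12$ and $1$.

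\end{document}
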